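\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{nrem}{Remark}

\newcommand{\ccF}{\mathscr{F}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Short proofs on unavoidable subgraphs in Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiher, R\"odl, and Schacht proved that if $F$ is a cycle or a balanced complete multipartite graph, then any given forest of copies of $F$ appears in all Ramsey graphs for $F$ with sufficiently many colours. We give a short, self-contained proof of this theorem, in which the difficult case of cycles is settled by a single extremal choice. As a supplement, we reprove their complementary result, that the conclusion fails for infinitely many other graphs, without the girth Ramsey theorem.
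\end{abstract}

\maketitle

\section{Introduction}

Which subgraphs are forced by a colouring property? For the chromatic number the answer is classical. A graph that needs many colours has a subgraph of large minimum degree, into which any given forest can be embedded greedily. By a theorem of Erd\H os~\cite{Er}, no graph with a cycle is forced in this way. For vertex colourings yielding a monochromatic copy of an arbitrary graph, the analogous answer is due to Ne\v set\v ril and R\"odl~\cite{NR76} and to Diskin, Hoshen, Krivelevich, and Zhukovskii~\cite{DHKZ}. This note concerns edge colourings, for which the question was taken up by Reiher, R\"odl, and Schacht~\cite{RRS}.

\subsection{Forests of copies}
A \emph{copy} of $F$ in $G$ is a subgraph isomorphic to $F$, not necessarily induced. We write $G\lra(F)_r$, and call $G$ a \emph{Ramsey graph} for $F$, if no colouring of $E(G)$ with $r$ colours avoids monochromatic copies of $F$. All graphs are finite. This is no restriction, since by compactness an infinite Ramsey graph contains a finite one.

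\begin{dfn}\label{dfn:forest}
Graphs $F_1,\dots,F_t$ isomorphic to $F$ form a \emph{forest of copies} of $F$ if for each $j$ the set $q_j$ of vertices that $F_j$ shares with $F_1\cup\dots\cup F_{j-1}$ has at most one element or is an edge of both these graphs.
\end{dfn}

The girth Ramsey theorem of Reiher and R\"odl~\cite{RR} provides Ramsey graphs for $F$ whose small subgraphs all lie in forests of copies of $F$. (A short proof of its assertion on girth was recently found by Hubi\v cka and Ne\v set\v ril~\cite{HN}.) Subgraphs of such forests are therefore the only candidates for being unavoidable.

\subsection{Results}
Our main purpose is to give a simpler proof of the theorem on unavoidable subgraphs from~\cite[Theorem~1.3]{RRS}.

\begin{thm}\label{thm:main}
Suppose that $F$ is a cycle, or a balanced complete multipartite graph with at least two edges, and that $\ccF$ is a forest of copies of $F$. Then there is an integer $r\ge2$ such that $G\lra(F)_r$ implies that $G$ contains a copy of $\bigcup\ccF$.
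\end{thm}

The difficulty lies in the case of a cycle $C_\ell$. In~\cite[Lemma~4.3]{RRS} every edge receives a chain of $\ell$ vertex sets, built from sets that meet all paths between two vertices. The analysis takes a minimal counterexample among all $\ell$-cycles of the graph, makes a second, two-parameter extremal choice inside it, and distinguishes cases in order to reroute the cycle.

We also iterate sets that meet all paths between two vertices, but we let their permitted size grow as the paths get shorter. One extremal choice within the given cycle is then enough: we take a shortest arc whose ends cannot be blocked. The analysis shrinks to a few lines (Lemma~\ref{lem:arc}). For multipartite graphs, a greedy colouring replaces the set mapping argument of~\cite{RRS}, and it yields a bound on $r$ that is linear rather than quadratic in $|\ccF|$. The final embedding step and the use of an observation of de Bruijn and Erd\H os~\cite{DE} follow~\cite{DHKZ} and~\cite{RRS}. The complete proof, which quotes no other result, occupies \S\ref{sec:forcing}.

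Theorem~\ref{thm:main} is complemented by~\cite[Theorem~1.4]{RRS}, according to which for some graphs even two copies glued along an edge can be avoided.

\begin{thm}\label{thm:avoid}
For infinitely many graphs $F$ and every $r\ge2$ there is a graph $G$ with $G\lra(F)_r$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:a} every copy of $F$ in $G$ is induced, and
\item\label{it:b} for every edge $xz$ of $G$ there is a vertex $y$, adjacent to neither $x$ nor $z$, that lies in all copies of $F$ containing $xz$.
\end{enumerate}
\end{thm}

The original proof rests on the girth Ramsey theorem for ordered hypergraphs and on a structural study of forests of copies. In \S\ref{sec:avoid}, which is independent of \S\ref{sec:forcing}, we dispense with both and quote only the theorems of Ramsey and of Hales and Jewett. The examples in~\cite{RRS} are dense, whereas ours are fourth powers of cycles. The other applications of the girth Ramsey theorem in~\cite{RRS} are not treated here.

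\section{Forcing forests of copies}\label{sec:forcing}

Throughout this section $F$ is as in Theorem~\ref{thm:main} and $n\ge|V(F)|$ is an integer.

\begin{dfn}
A set $Z\subseteq V(G)$ \emph{blocks} an edge $e$ of $G$ if $Z$ is disjoint from $e$ and meets every copy of $F$ in $G$ that contains $e$. The edge is \emph{flexible} in $G$ if no set of at most $n$ vertices blocks it.
\end{dfn}

Flexible edges take the place of the vertices of large degree in the classical argument. The theorem will follow from the next statement.

\begin{prop}\label{prop:flex}
There is an integer $c=c(F,n)$ such that the edges of any graph $G$ can be coloured with $c$ colours so that every monochromatic copy of $F$ has a flexible edge.
\end{prop}

\subsection{Complete multipartite graphs}\label{sec:multi}
In this case $c=2n+1$ colours suffice.

\begin{proof}[Proof of Proposition~\ref{prop:flex} for multipartite graphs]
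Colour the edges one at a time, the flexible ones arbitrarily. If $e$ is blocked by a set $Z$ with $|Z|\le n$, give $e$ a colour not yet used on any of the at most $2n$ edges between $e$ and $Z$. Every copy of $F$ through $e$ contains one of these edges, since it meets $Z$ and each vertex of a complete multipartite graph has a neighbour on every edge. Hence the edge of a monochromatic copy that was coloured last is flexible.
\end{proof}

\subsection{Cycles}
Let $F=C_\ell$. For $1\le d<\ell$, call a pair of distinct vertices $x,y$ of $G$ \emph{$d$-blocked} if some set of at most $dn$ vertices contains an inner vertex of every $x$--$y$ path of length $\ell-d$. In this case fix such a set $B_d(x,y)$. Note that the ends of an edge are never $(\ell-1)$-blocked, and that they are $1$-blocked unless the edge is flexible.

For every vertex $x$, let $D_x$ be the digraph on $V(G)\setminus\{x\}$ with an arrow from $y$ to $z$ whenever $z\in B_d(x,y)$ for some $d$. Its out-degrees are less than $\ell^2n$.

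\begin{lemma}\label{lem:arc}
Every $\ell$-cycle $C$ in $G$ without flexible edges contains a path $x_0x_1x_2$ such that $x_0$ can be reached from $x_2$ in $D_{x_1}$ in fewer than $\ell$ steps.
\end{lemma}

\begin{proof}
Choose a subpath $x_0x_1\dots x_d$ of $C$ whose ends are not $d$-blocked, with $d\ge1$ as small as possible. Since $d=\ell-1$ qualifies, such a subpath exists, and $d\ge2$ because no edge of $C$ is flexible. It suffices to show that for every $j\in\{2,\dots,d\}$ the digraph $D_{x_1}$ has an arrow from $x_j$ to one of
\[
x_{j+1},\ \dots,\ x_d,\ x_0\,,
\]
for these arrows lead from $x_2$ to $x_0$ in at most $d-1$ steps.

By the minimality of $d$, the pair $x_1,x_j$ is $(j-1)$-blocked. Put $B=B_{j-1}(x_1,x_j)$. As $|B\cup V(C)|\le(d-1)n+\ell\le dn$, there is a path $Q$ of length $\ell-d$ from $x_d$ to $x_0$ with no inner vertex in $B\cup V(C)$. Now
\[
x_j\dots x_d\,Q\,x_0x_1
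\]
is a path of length $\ell-(j-1)$ from $x_j$ to $x_1$. So one of its inner vertices lies in $B$, and this can only be one of $x_{j+1},\dots,x_d,x_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flex} for cycles]
Form a digraph on $E(G)$ by drawing an arrow from $xy$ to $xz$ whenever $z\ne y$ can be reached from $y$ in $D_x$ in fewer than $\ell$ steps. Its out-degrees are at most $s=2(\ell^2n)^\ell$. Hence every nonempty subdigraph has a vertex incident with at most $2s$ arrows, and by induction the digraph has a proper colouring with $c=2s+1$ colours (cf.~\cite{DE}). By Lemma~\ref{lem:arc}, every $\ell$-cycle without flexible edges has two edges of different colours.
\end{proof}

\subsection{Embedding the forest}
To \emph{glue} a copy of $F$ to a graph along an edge $e$ is to add a copy of $F$ that contains $e$ and whose other vertices are new. The automorphisms of $F$ act transitively on its oriented edges, so up to isomorphism the result depends only on the graph and on $e$.

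\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ccF=\{F_1,\dots,F_t\}$ with $t\ge1$ be as in Definition~\ref{dfn:forest}. We first build a graph $T\supseteq\bigcup\ccF$ from a single edge by $m\le3t$ gluings, adding $F_1,\dots,F_t$ in turn.
\begin{itemize}
\item If $q_j$ is an edge, we glue $F_j$ along it.
\item If $q_j=\{x\}$, we glue an auxiliary copy along some edge at $x$. Since $F$ has minimum degree at least two, this gives $x$ a new neighbour $z$. We identify $xz$ with an edge of $F_j$ at $x$ and glue $F_j$ along it.
\item If $q_j=\varnothing$, we glue an auxiliary copy anywhere, identify one of its new vertices with a vertex $x$ of $F_j$, and continue as in the previous case.
\end{itemize}

Let $K_2=T_0\subseteq\dots\subseteq T_m=T$ be the stages of this construction, and put $n=|V(T)|$ and $c=c(F,n)$. We show by induction on $i$ that every graph $G$ with $G\lra(F)_{ic+1}$ contains a copy of $T_i$. Then $r=mc+1$ is as required.

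The case $i=0$ is clear. For $i\ge1$, let $G'$ consist of the flexible edges of $G$. By Proposition~\ref{prop:flex}, the remaining edges can be coloured with $c$ colours without a monochromatic copy of $F$. Thus $G'\lra(F)_{(i-1)c+1}$, and we may assume $T_{i-1}\subseteq G'$. The edge $e$ along which the next gluing takes place is flexible in $G$, so it is not blocked by $V(T_{i-1})\setminus e$. Hence some copy of $F$ in $G$ contains $e$ and no further vertex of $T_{i-1}$. It extends $T_{i-1}$ to a copy of $T_i$.
\end{proof}

\begin{nrem}
For multipartite $F$ one can take $r=2n+1\le6t|V(F)|+1$. Indeed, let $G$ be minimal with $G\lra(F)_{2n+1}$. For each edge $e$, the other edges have a $(2n+1)$-colouring without a monochromatic copy of $F$. If $e$ were not flexible, the rule of \S\ref{sec:multi} would extend this colouring to $G$. So all edges of $G$ are flexible, and $T$ can be embedded greedily.
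\end{nrem}

\section{Avoiding forests of copies}\label{sec:avoid}

We turn to Theorem~\ref{thm:avoid}. As in~\cite{RRS}, our graphs arise from triple systems by forgetting the middle vertex of each triple. We choose $F$ so that the partite construction of Ne\v set\v ril and R\"odl for Steiner systems~\cite{NR87} creates no unwanted copies. The underlying principle, that such amalgamations cannot create graphs without cutsets of small chromatic number, is also theirs (see~\cite{NR79}).

\subsection{Fourth powers of cycles}
A triple system $H$ is \emph{linear} if no two vertices lie in more than one triple. If each triple is ordered, we let $\Gamma(H)$ be the graph on $V(H)$ that has the edge $xz$ for every triple $xyz$ with middle vertex $y$. For linear $H$, the edges of $\Gamma(H)$ correspond bijectively to the triples.

Fix a prime $p>100$ and let $F$ be the fourth power of $C_p$. Thus $F$ has vertices $v_1,\dots,v_p$, any five consecutive of which form a clique.

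\begin{fact}\label{fact:S}
There is a linear triple system $S$ on $[p]$, with its natural order, such that $\Gamma(S)\cong F$.
\end{fact}

\begin{proof}
Put $(d_1,\dots,d_8)=(10,20,30,40,p-10,p-20,p-30,p-40)$, and let $S$ consist of all triples $\{x,x+i,x+d_i\}\subseteq[p]$ with $i\in[8]$. The $24$ differences $i$, $d_i-i$, $d_i$ are distinct, so $S$ is linear. Two vertices are adjacent in $\Gamma(S)$ precisely if they differ by $\pm10$, $\pm20$, $\pm30$, or $\pm40$ modulo $p$. So we can take $v_j\equiv10j\pmod p$.
\end{proof}

\subsection{Pictures}
Given $r$, use Ramsey's theorem~\cite{Ra} to choose $N$ such that every $r$-colouring of the triples in $[N]$ is constant on the triples of some $p$-element set.

A \emph{picture} is a linear triple system $H$ whose vertex set is partitioned into classes $V_1,\dots,V_N$ so that each triple meets three different classes. We order each triple by the indices of these classes, and call the set of the three indices its \emph{type}. A copy $S'$ of $S$ in $H$ is \emph{proper} if the vertices corresponding to $1,\dots,p$ lie in classes with strictly increasing indices. In this case $\Gamma(S')$ is a copy of $F$. We call $H$ \emph{clean} if every copy of $F$ in $\Gamma(H)$ is induced and arises in this way.

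\begin{lemma}\label{lem:amalgam}
For every clean picture $H$ and every type $\{a,b,c\}$ there is a clean picture $H'$ such that every $r$-colouring of its triples admits a class-preserving copy of $H$ whose triples of type $\{a,b,c\}$ all have the same colour.
\end{lemma}

\begin{proof}
Let $A$ be the set of triples of $H$ of this type. We may assume $A\ne\varnothing$. A \emph{line} is a word $\lambda\in(A\cup\{*\})^m$ with at least one star. Its \emph{points} are the words $\lambda(t)\in A^m$, for $t\in A$, obtained by substituting $t$ for every star. By the Hales--Jewett theorem~\cite{HJ}, we can choose $m$ so that for every $r$-colouring of $A^m$ all points of some line have the same colour. Reading coordinatewise, we regard each word in $A^m$ as a triple with one vertex in each of $V_a^m$, $V_b^m$, and $V_c^m$.

For every line $\lambda$ we define a copy $H_\lambda$ of $H$. A vertex $v\in V_i$ with $i\in\{a,b,c\}$ is represented by the word in $V_i^m$ that has $v$ at the stars of $\lambda$ and the vertex in $\lambda_j\cap V_i$ at every other position $j$. All other vertices are represented by new ones, which belong to $H_\lambda$ only and are called \emph{private}. Vertices retain the index of their class. Let $H'$ be the union of the systems $H_\lambda$. Since $t\in A$ is represented in $H_\lambda$ by $\lambda(t)$, the colouring property follows from the choice of $m$.

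\begin{clm}
If $\lambda\ne\mu$, then any two common vertices $u,v$ of $H_\lambda$ and $H_\mu$ from different classes lie in a common triple of $H_\lambda$ and $H_\mu$.
\end{clm}

\begin{proof}
The vertices $u$ and $v$ are not private, so they are words. Suppose that some pair $(u_j,v_j)$ of their letters lies in no triple of $A$. Then both lines have their stars exactly at the positions where this pair occurs. At any other position $k$, both have the unique triple containing $u_k$ and $v_k$. This contradicts $\lambda\ne\mu$.

So each pair $(u_j,v_j)$ lies in a triple $t_j\in A$. By the uniqueness of these triples, $(t_1,\dots,t_m)$ is a point of both lines, and it contains $u$ and $v$.
\end{proof}

As each $H_\mu$ is linear, the claim shows that every triple of $H'$ with two vertices in $H_\lambda$ belongs to $H_\lambda$. Therefore $H'$ is linear, and each $\Gamma(H_\lambda)$ is an induced subgraph of $\Gamma(H')$.

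Now consider a copy $v_1,\dots,v_p$ of $F$ in $\Gamma(H')$. Four consecutive vertices form a clique, so they lie in four different classes and one of them is private. All neighbours of a private vertex of $H_\lambda$ belong to $H_\lambda$. Hence $v_1,\dots,v_4$ lie in some $H_\lambda$, and whenever $v_j,\dots,v_{j+3}$ lie in $H_\lambda$, so does their common neighbour $v_{j+4}$. The whole copy is thus contained in the induced subgraph $\Gamma(H_\lambda)$. Since $H$ is clean, so is $H'$.
\end{proof}

\subsection{Proof of the theorem}
It remains to iterate the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Let $H_0$ be a disjoint union of proper copies of $S$, one on each set of $p$ classes. This picture is clean, because $F$ is connected. Apply Lemma~\ref{lem:amalgam} successively, once for each type. Let $H$ be the final picture and put $G=\Gamma(H)$.

An $r$-colouring of $E(G)$ is also a colouring of the triples of $H$. Going backwards through the construction, we find a class-preserving copy of $H_0$ in which the colour of a triple depends only on its type. By the choice of $N$, it contains a monochromatic proper copy of $S$. This proves $G\lra(F)_r$.

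Part~\ref{it:a} holds because $H$ is clean. For part~\ref{it:b}, let $xyz$ be the unique triple giving rise to the edge $xz$. Every copy of $F$ through $xz$ has the form $\Gamma(S')$ for a proper copy $S'$ of $S$, which must contain this triple and hence $y$. Finally, by linearity neither $xy$ nor $yz$ is an edge of $G$.
\end{proof}

\end{document}
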